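\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\cw}{\operatorname{cw}}
\newcommand{\lcw}{\operatorname{lcw}}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\ctw}{\operatorname{ctw}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\wtc}{\textsc{Weighted Tree Cutwidth}}

\title{Clique-Width is NP-Complete\\ on Planar Graphs of Maximum Degree 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clique-width is one of the standard width measures for graphs, and computing it is \NP-hard.
The known reductions do not apply to planar graphs, where the complexity of the problem has remained open.
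We prove that it is \NP-complete, even on planar bipartite graphs of maximum degree 4 and arbitrarily large girth.
Moreover, for every $\varepsilon>0$ it is \NP-hard to approximate the clique-width of such a graph on $N$ vertices within an additive error of $N^{1/2-\varepsilon}$.
The exponent $1/2$ is optimal, as planar graphs have clique-width $\mathcal{O}(\sqrt N)$.
\end{abstract}

\section{Introduction}
\emph{Clique-width}~\cite{CER93,CO00} counts the labels needed to assemble a graph from single vertices, under the rule that vertices with a common label are treated alike from then on.
A complete graph, for instance, needs only two labels: one for the vertex being added and one for all earlier vertices.

Every graph property expressible in monadic second-order logic with quantification over vertices and vertex sets can be decided in linear time, provided that an assembly with a bounded number of labels is supplied~\cite{CMR00}.
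This makes it natural to ask for an assembly with as few labels as possible.
Fellows, Rosamond, Rotics and Szeider~\cite{FRRS09} proved that finding one is \NP-hard, and the complexity on restricted graph classes has been difficult to determine; see the survey~\cite{DJP19}.
Two much stronger hardness results appeared recently.
Balab\'an~\cite{Bal26} showed that recognizing clique-width at most 92 is \NP-complete, and Bonnet~\cite{Bon26} showed that approximation within any constant factor is \NP-hard on cubic bipartite graphs.

Neither statement can hold for planar graphs unless $\textsf{P}=\NP$.
On planar graphs, clique-width and treewidth are within a constant factor of each other~\cite{GW00,Cou18}.
So clique-width at most $k$ can be recognized in linear time for each fixed $k$, by the algorithm of Espelage, Gurski and Wanke for graphs of bounded treewidth~\cite{EGW03}.
Also, a constant-factor approximation follows from the polynomial-time algorithm of Seymour and Thomas for planar branchwidth~\cite{ST94}.
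To our knowledge, it has been open whether the clique-width of a planar graph can, like its branchwidth, be computed exactly in polynomial time.
Our main result settles this.

\begin{theorem}\label{thm:main}
Fix an integer $g\ge5$ and a real number $0<\varepsilon<1/2$.
Given an integer $k$ and a planar bipartite graph $G$ with maximum degree 4 and girth at least $g$, it is \NP-complete to decide whether $\cw(G)\le k$.
It is even \NP-hard to distinguish between the cases
\[
 \cw(G)\le\lcw(G)\le k \qquad\text{and}\qquad \cw(G)>k+|V(G)|^{1/2-\varepsilon}.
\]
\end{theorem}

Here $\cw$ and $\lcw$ denote clique-width and linear clique-width.

We reduce from the cutwidth problem on edge-weighted trees.
Monien and Sudborough~\cite{MS88} proved this problem hard and deduced the hardness of planar cutwidth and pathwidth.
As in their work, and in the reduction of K\"uhn~\cite{Kuh26} for planar treedepth, tree vertices become grid-like gadgets and edge weights become bundles of parallel paths.
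To control the position of the root of a decomposition we join two copies of a gadget, a device that also occurs in~\cite{Kuh26}.
The difficulty specific to clique-width is that an assembly may build distant pieces separately and glue them together.
Our main contribution is a planar gadget that can be traversed with two labels but can only be glued with three.
With many copies of it we force every good assembly to behave like a linear sweep.

Section~\ref{sec:definitions} introduces this gadget and the two problems.
Section~\ref{sec:construction} presents the reduction, Section~\ref{sec:proof} proves it correct, and Section~\ref{sec:conclusion} lists the questions that remain.

\section{Definitions and Simple Observations}\label{sec:definitions}
We consider finite undirected graphs without loops or parallel edges.
Our construction is made from copies of the following gadget, shown in Figure~\ref{fig:wire}.

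\begin{definition}[Wire]
A \emph{wire} consists of a sequence of disjoint \emph{cells} and of connections between consecutive cells.
Cell $i$ is a path $p_i\,x_i\,m_i\,y_i\,p'_i$ on five vertices.
We call $p_i,p'_i$ its upper and lower \emph{port}, $x_i,y_i$ its upper and lower \emph{hub}, and $m_i$ its \emph{middle}.
Cells $i$ and $i+1$ are connected by the four edges
\[
 x_ip_{i+1},\qquad x_im_{i+1},\qquad y_im_{i+1},\qquad y_ip'_{i+1}.
\]
These four edges may be subdivided any number of times. Edges inside a cell are never subdivided.
\end{definition}

The path through $p_1,x_1,p_2,x_2,\dots$ is the \emph{upper rail}, and the path through $p'_1,y_1,p'_2,y_2,\dots$ is the \emph{lower rail}.
The connections from $x_i$ and $y_i$ to $m_{i+1}$ are the \emph{spokes}.
The \emph{segment} $[i,j]$ consists of cells $i,\dots,j$ and the connections between them.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.25cm,y=1.15cm,
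 v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6mm,font=\scriptsize}]
 \foreach \i in {1,...,4}{
  \node[v] (p\i) at (2*\i,1) {$p_\i$};
  \node[v,fill=black!15] (x\i) at (2*\i+1,1) {$x_\i$};
  \node[v] (m\i) at (2*\i,0) {$m_\i$};
  \node[v,fill=black!15] (y\i) at (2*\i+1,-1) {$y_\i$};
  \node[v] (q\i) at (2*\i,-1) {$p'_\i$};
  \draw[very thick] (p\i)--(x\i)--(m\i)--(y\i)--(q\i);
 }
 \foreach \i/\j in {1/2,2/3,3/4}{
  \draw[dashed] (p\j)--(x\i)--(m\j)--(y\i)--(q\j);
 }
\end{tikzpicture}
\caption{A wire with four cells. Hubs are shaded. Only the dashed edges may be subdivided.}
\label{fig:wire}
\end{figure}

\paragraph*{Clique-Width}
\begin{definition}[Courcelle, Olariu~\cite{CO00}]
A \emph{$k$-expression} builds a graph with vertex labels in $\{1,\dots,k\}$ by four operations: creating a labeled vertex; taking the disjoint union of two labeled graphs; for $i\ne j$, \emph{joining} every vertex labeled $i$ to every vertex labeled $j$; and changing all labels $i$ to $j$.
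The \emph{clique-width} $\cw(G)$ is the least $k$ for which some $k$-expression builds $G$.
For the \emph{linear clique-width} $\lcw(G)$, one operand of every union must be a single vertex.
\end{definition}

A \emph{path decomposition} of $G$ is a sequence of vertex sets, called bags, such that every edge lies in a bag and the bags containing any given vertex form a nonempty interval.
The \emph{pathwidth} $\pw(G)$ is the least possible size of a largest bag, minus one.
It is known~\cite{FRRS09} that\footnote{Add the vertices in the order of their first bags. Each vertex keeps a private label until all its edges are present, and then receives one common label that is never joined.}
\begin{equation}\label{eq:pw}
 \cw(G)\le\lcw(G)\le\pw(G)+2.
\end{equation}

For lower bounds, we view an expression for $G$ as a rooted tree of operations.
The \emph{vertex set} of a node is the set of vertices created in its subtree.
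Any two such sets are disjoint or nested.
A union node partitions $V(G)$ into three \emph{parts}: the vertex sets $A$ and $B$ of its children, and $C:=V(G)\setminus(A\cup B)$.
At this node, a subgraph of $G$ is \emph{full} if its vertices lie in $A\cup B$, and \emph{vacant} if they lie in $C$.
Two subgraphs are \emph{separated} if no part meets both.

Every label gives rise to a complete bipartite subgraph, a fact that Gurski and Wanke~\cite{GW00} used to bound treewidth in terms of clique-width.
In the absence of 4-cycles this subgraph is a star, and we represent the label by a token on its center.

\begin{lemma}\label{lem:tokens}
Let $G$ have no cycle of length 4, and let $A,B,C$ be the parts at a union node of a $k$-expression for $G$.
Then at most $k$ tokens can be placed on the vertices of $G$, possibly several on one vertex, so that the following hold.
\begin{enumerate}
 \item[\textup{(T1)}] Every edge between different parts has a token on one of its ends.
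 \item[\textup{(T2)}] Every edge between $A$ and $B$ has at least two tokens in total on its ends.
 \item[\textup{(T3)}] Every vertex of $A\cup B$ with at least two neighbors in $C$ has a token.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a neighbor of $v$ \emph{foreign} if it lies in a different part than $v$.
Let $U_i$ be the set of vertices in $A\cup B$ that carry label $i$ at this node and have a foreign neighbor.
Let $N_i$ be the set of all their foreign neighbors.

Consider $v\in U_i$ and a foreign neighbor $w$ of $v$.
The edge $vw$ is not yet present, so a later join inserts it.
At that join, $v$ and $w$ have different labels, while all vertices of $U_i$ have the label of $v$.
Hence $w\notin U_i$, and $w$ is adjacent to all of $U_i$.
Thus $U_i$ and $N_i$ are disjoint, and all edges between them belong to $G$.

Suppose that $U_i\ne\emptyset$.
As $G$ has no 4-cycle, $|U_i|=1$ or $|N_i|=1$.
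Put token $i$ on the vertex of $U_i$ if $|U_i|=1$, and on the vertex of $N_i$ otherwise.
Then for every $v\in U_i$ and every foreign neighbor $w$ of $v$, token $i$ lies on $v$ or on $w$.
This gives (T1).
The ends of an edge between $A$ and $B$ lie in sets $U_i$ and $U_j$, and $i\ne j$ because $U_i\cap N_i=\emptyset$.
This gives (T2).
Finally, if $v\in U_i$ has two neighbors in $C$, then $|N_i|\ge2$.
So $U_i=\{v\}$, which gives (T3).
\end{proof}

We fix such a placement for every union node.
By (T1), \emph{a connected subgraph without tokens lies within a single part}.
The next lemma states the property for which wires were designed.

\begin{lemma}\label{lem:wire}
In the setting of Lemma~\ref{lem:tokens}, let $R$ be a wire that is a subgraph of $G$.
\begin{enumerate}
 \item[\textup{(a)}] If cells $i<j$ of $R$ are separated, then the segment $[i,j]$ holds at least two tokens.
 \item[\textup{(b)}] If one cell of $R$ lies in $A$ and another lies in $B$, then $R$ holds at least three tokens.
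 \item[\textup{(c)}] If $R$ has a vacant cell between two full cells, then $R$ holds at least three tokens.
\end{enumerate}
\end{lemma}

\begin{proof}
Let cells $i<j$ be separated.
Within the segment $[i,j]$, the two rails are disjoint paths that meet both cells.
Each of them holds a token, which proves (a).

Suppose that $R$ holds only these two tokens.
Then there is no token on a middle or in the interior of a spoke.
Consequently $m_r$ and $m_{r+1}$ lie in the same part, unless both $x_r$ and $y_r$ have a token.
Since $m_i$ and $m_j$ lie in different parts, the two tokens are on $x_s$ and $y_s$ for some $s$ with $i\le s<j$.
It follows that all $m_r$ with $r\le s$ lie in the part of $m_i$, and all $m_r$ with $r>s$ lie in the part of $m_j$.

For (c), let $i<j<l$, where cell $j$ is vacant and cells $i$ and $l$ are full.
If $R$ held only two tokens, then $m_j$ and $m_l$ would lie in the same part, which is false.

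For (b), let $i<j$ be the two given cells, and suppose that $R$ holds only two tokens.
Then one of $m_s,m_{s+1}$ lies in $A$ and the other in $B$.
The neighbor of $x_s$ on its spoke lies in the same part as $m_{s+1}$.
So $x_s$ has a neighbor without tokens in $A$ and another one in $B$.
As $x_s$ has only one token, (T2) forces $x_s\in C$.
In the same way $y_s\in C$.
Now $m_s$ has two neighbors in $C$ and no token, contrary to (T3).
\end{proof}

It is important that the cells are not subdivided.
A graph in which every edge has been subdivided has clique-width at most its treewidth plus a constant~\cite{Bou14}, so gluing carries essentially no extra cost there.

\paragraph*{Weighted Tree Cutwidth}
Let $T$ be a tree with positive integer edge weights $c$.
For $S\subseteq V(T)$, let $\cut(S)$ be the total weight of the edges with exactly one end in $S$.
The \emph{width} of a linear order of $V(T)$ is the maximum of $\cut(S)$ over its prefixes $S$.
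The \emph{cutwidth} $\ctw(T,c)$ is the minimum width of an order.
Given $(T,c)$ and an integer $K\ge0$, the problem \wtc{} asks whether $\ctw(T,c)\le K$.

\begin{theorem}[Monien, Sudborough~\cite{MS88}]\label{thm:ms}
\wtc{} is \NP-complete even for polynomially bounded weights, and hence for weights written in unary.
\end{theorem}

Let $W$ be the total weight of $T$.
If $K\ge W$ the answer is Yes, so we only consider instances with $K<W$.
For a positive integer $\lambda$, we call such an instance \emph{$\lambda$-scaled} if $\lambda$ divides $K$ and all weights.
Multiplying $K$ and all weights by $\lambda$ produces a $\lambda$-scaled instance with the same answer.
Every $\lambda$-scaled instance satisfies $K+\lambda\le W$.

\section{Construction}\label{sec:construction}
Fix $g\ge5$, and let $(T,c,K)$ be a $\lambda$-scaled instance with $n$ vertices and total weight $W$.
We construct a graph $G$ and a threshold $k_0$, using the numbers
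\[
 q:=6W,\qquad M:=2nq+q,\qquad L:=2M,\qquad k_0:=2(nq+2W+K).
\]

Informally, $G$ consists of two copies of a comb, as in Figure~\ref{fig:construction}.
The comb has one tooth, called a \emph{strip}, for every vertex of $T$, and the middles of the strips are connected according to the edges of $T$.
The intended assembly sweeps all strips from left to right.
The order in which it passes their middles is an order of $V(T)$.

Each strip contains $q$ \emph{base wires}.
They make it too expensive to build a long piece of a strip separately and glue it on.
Three groups of shorter wires regulate the sweep.
The \emph{lock wires} prevent a strip from entering its middle portion while another strip is in its own.
The \emph{entry wires} allow a strip to enter only if the current cut of $T$ has weight at most $K$.
The \emph{exit wires} prevent a strip from being completed, and from releasing its labels, before all strips have passed their middles.
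The second copy of the comb ensures that at least one copy is swept in the intended direction.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.15cm,y=1cm,font=\scriptsize]
 \foreach \a in {0.1,0.36,0.62,0.88,1.14,1.4}
  \draw[black!55] (\a,0)--(\a,5);
 \foreach \i/\h in {1/4.4,2/2.2,3/0}{
  \draw[fill=black!10] (0,\h) rectangle (7.5,\h+0.6);
  \node at (3.75,\h+0.3) {base};
  \draw[fill=blue!15] (1.5,\h+0.6) rectangle (5.95,\h+0.9);
  \node at (5.2,\h+0.75) {lock};
  \draw[fill=red!18] (1.5,\h+0.9) rectangle (3,\h+1.2);
  \node at (2.25,\h+1.04) {entry};
  \draw[fill=orange!25] (6.05,\h+0.6) rectangle (7.5,\h+1.35);
  \node at (6.78,\h+0.98) {exit};
  \node[left,font=\small] at (0,\h+0.3) {$u_\i$};
 }
 \draw[teal,very thick,rounded corners]
  (4.1,5.3)--(4.1,6)--(7.9,6)--(7.9,3.9)--(3.75,3.9)--(3.75,3.1);
 \draw[teal,very thick,rounded corners]
  (3.4,5.3)--(3.4,6.3)--(8.3,6.3)--(8.3,1.7)--(3.75,1.7)--(3.75,0.9);
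 \node[teal,right] at (8.3,4) {strands};
 \foreach \h in {0.1,0.3,0.5} \draw (7.5,\h)--(8.8,\h);
 \node[right] at (8.8,0.3) {links to $H'$};
 \foreach \i in {0,...,4} \node[font=\small] at (1.5*\i+0.75,-0.4) {$Z_\i$};
 \foreach \i in {0,...,5} \draw (1.5*\i,-0.2)--(1.5*\i,-0.55);
\end{tikzpicture}
\caption{The half $H$ for the tree with edges $u_1u_2$ and $u_1u_3$. Each box is a stack of wires, and each thick curve is a bundle of strands. The source columns are on the left.}
\label{fig:construction}
\end{figure}

\paragraph*{Strips}
Divide the \emph{positions} $1,\dots,5L$ into five \emph{zones} $Z_i:=\{iL+1,\dots,(i+1)L\}$ for $0\le i\le4$.
Each wire has its cells at consecutive positions, from left to right, and is said to \emph{cover} these positions.
For $u\in V(T)$, strip $u$ consists of the following wires, listed from bottom to top and not yet subdivided:
\begin{itemize}
 \item $q$ base wires, covering all five zones;
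 \item $W$ lock wires, covering $Z_1\cup Z_2\cup Z_3$;
 \item $W$ entry wires, covering $Z_1$;
 \item $2W+K$ exit wires, covering $Z_4$.
\end{itemize}
For every two cells of the strip that are vertically consecutive at a position $j$, add an edge from the upper port of the lower cell to the lower port of the upper cell.
The cells at position $j$ now form a path, which is \emph{column $j$ of strip $u$}.

Let $u_1,\dots,u_n$ be a depth-first preorder of $T$, and arrange the strips in this order from top to bottom.
For each $j\in Z_0$, concatenate their $n$ columns at position $j$ by $n-1$ further edges between ports.
The resulting path is \emph{source column $j$}.
From now on, for $j\in Z_0$, column $j$ of any strip means this entire source column.

\paragraph*{Strands and links}
For each edge $uv$ of $T$, add $2c(uv)$ edges called \emph{strands}.
Each connects the topmost port of a $Z_2$-column of strip $u$ to the topmost port of a $Z_2$-column of strip $v$.
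Every column is used by at most one strand, which is possible since $2W\le L$.

We choose the ports so that the strands do not cross.
Before the strands are added, a clockwise walk around the outer face visits the available ports of $u_1$, then those of $u_2$, and so on up to $u_n$, and after them the last column of $u_n$.
When the vertices of a tree are placed on a circle in preorder, its edges are noncrossing chords.
Replace each vertex on the circle by a short arc, and each chord $uv$ by $2c(uv)$ parallel chords with distinct ends.
Assign these ends to ports in their circular order.
The strands can then be drawn in the outer face without crossings.
The last column of $u_n$ remains on a single face, which we take to be the outer face.

Call this plane graph $H$, and let $H'$ be a disjoint mirror image of it.
For each base wire of strip $u_n$, connect the upper hub of its last cell to the corresponding vertex of $H'$.
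These $q$ edges are the \emph{links}.
We obtain a planar graph $G_0$ with two isomorphic \emph{halves} $H$ and $H'$.

Finally, properly 2-color every cell.
Subdivide every edge outside the cells $g$ or $g+1$ times, whichever allows the coloring to extend.
The result is $G$.
We use the words half, wire, column, strand and link also for their subdivided versions.

\begin{lemma}\label{lem:size}
The graph $G$ is planar and bipartite, has maximum degree 4 and girth at least $g$, and has $\mathcal{O}(gn^2W^2)$ vertices.
It can be constructed in time polynomial in $n$ and $W$.
\end{lemma}

\begin{proof}
We have described a plane drawing and a proper 2-coloring.
A port has at most two edges in its wire and at most one other edge.
Hubs and middles have at most four edges in their wire.
The only further edges at these vertices are the links, and a hub with a link has just two edges in its wire.
Every cycle of $G_0$ contains an edge outside the cells, so $G$ has girth at least $g$.

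Each of the $2n$ strips has $5L=\mathcal{O}(nW)$ positions and at most $9W$ cells per position.
This gives the size bound, and each step of the construction takes polynomial time.
\end{proof}

\section{Hardness Proof}\label{sec:proof}
Throughout this section, $G$ and $k_0$ are obtained from a $\lambda$-scaled instance $(T,c,K)$ as in Section~\ref{sec:construction}.
Correctness of the reduction rests on two bounds.

\begin{lemma}\label{lem:upper}
If $\ctw(T,c)\le K$, then $\pw(G)\le k_0+7$, and hence $\lcw(G)\le k_0+9$.
\end{lemma}

\begin{lemma}\label{lem:lower}
If $\cw(G)<k_0+2\lambda$, then $\ctw(T,c)\le K$.
\end{lemma}

We first derive the main theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem belongs to \NP{}~\cite{FRRS09}, so it suffices to prove the second assertion.
Take an instance of \wtc{} with $n$ vertices and unary weights of total $W_0$.
Scale it by a factor $\lambda$, construct $G$, and put $k:=k_0+9$.
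By Lemma~\ref{lem:size}, $G$ belongs to the required class and has $N\le(\gamma nW_0\lambda)^2$ vertices, where the positive integer $\gamma$ depends only on $g$.

Choose $\lambda:=10(\gamma nW_0)^{\lceil1/(2\varepsilon)\rceil}$.
Then the reduction runs in polynomial time, and
\[
 N^{1/2-\varepsilon}\le\gamma nW_0\,\lambda^{1-2\varepsilon}\le\lambda.
\]
For a Yes-instance, Lemma~\ref{lem:upper} gives $\lcw(G)\le k$.
For a No-instance, Lemma~\ref{lem:lower} and $\lambda\ge10$ give
\[
 \cw(G)\ge k+2\lambda-9>k+\lambda\ge k+N^{1/2-\varepsilon}.
\]
Hardness now follows from Theorem~\ref{thm:ms}.
\end{proof}

For the upper bound, we carry out the intended sweep.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
We first work in $G_0$.
Place the cells of $H$ one at a time, column by column, and within each column from bottom to top.
The columns are taken in three phases.
\begin{enumerate}
 \item Take the source columns from left to right.
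 \item For each strip, following an order of $V(T)$ of width at most $K$, take its columns in $Z_1\cup Z_2\cup Z_3$ from left to right.
 \item For each strip in turn, take its columns in $Z_4$ from left to right.
\end{enumerate}
A placed vertex is \emph{open} if it has an unplaced neighbor in $G_0$.
After any step, let $r$ be the number of lock, entry and exit wires that have been begun but not completed.
Let $s$ be the number of strands with exactly one end placed.
Within a wire, the wire edges and links can only keep the two hubs of the last placed cell open.
At most one further vertex is open because of a column edge.
So there are at most $2nq+2r+s+1$ open vertices.

In the first phase, $r=s=0$.
In the second phase, let $u$ be the current strip and $S$ the set of its predecessors in the order.
While we place zone $Z_1$ of $u$, we have $r\le2W$ and $s=2\cut(S)\le2K$.
While we place zones $Z_2$ and $Z_3$, we have $r\le W$ and $s\le2W$.
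In the third phase, $r\le2W+K$ and $s=0$.
Thus $2r+s\le4W+2K$ throughout, and at most $k_0+1$ vertices are open at any time.

For each cell, form a bag from its five vertices and the vertices that are open just before it is placed.
These bags are a path decomposition of $H$, and the last one contains all ends of links in $H$.
Append a bag consisting of the $2q\le k_0$ ends of the links, followed by the corresponding bags of $H'$ in reverse order.
This is a path decomposition of $G_0$ with bags of size at most $k_0+6$.

For each edge of $G_0$ that is subdivided in $G$, choose one of these bags containing both its ends.
Directly after that bag, insert a run of copies of it, extended by the successive pairs of adjacent subdivision vertices of the edge.
We obtain a path decomposition of $G$ with bags of size at most $k_0+8$.
So $\pw(G)\le k_0+7$, and the bound on $\lcw(G)$ follows from~\eqref{eq:pw}.
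\end{proof}

We turn to the lower bound.
For the rest of the section, fix an expression for $G$ with fewer than $k_0+2\lambda$ labels.
Since $G$ has no 4-cycle, Lemmas~\ref{lem:tokens} and~\ref{lem:wire} apply.
At every union node, the number of tokens is less than
\begin{equation}\label{eq:budget}
 k_0+2\lambda=2(nq+2W+K+\lambda)\le2nq+6W=2nq+q=M.
\end{equation}
We will use this in two ways.
First, among any $M$ disjoint columns there is one without tokens, and it lies within a single part.
Second, if the $nq$ base wires of a half hold two tokens each, then fewer than $q$ tokens are left over.
In particular, there cannot be a strip of that half in which every base wire holds three tokens.

The proof has three steps.
We find a node at which a sweep of one half has started in the intended direction.
We then show that, on the way from this node to the root, the sweep advances in short steps.
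Finally, we count tokens at the moments when it reaches the entry and exit wires.

\begin{lemma}\label{lem:start}
There are a half of $G$, a union node, and positions $f<e$ in $Z_0$ such that, at this node, source column $f$ of this half is full and source column $e$ is vacant.
\end{lemma}

\begin{proof}
Suppose not.
Take a lowest node whose vertex set $X$ contains at least two source columns of $H$.
It is a union node, and each of its parts $A$ and $B$ contains at most one source column of $H$.
More than $L-M\ge3$ source columns of $H$ have no token, so one of them lies in $C$.
By our supposition, this vacant column precedes all full source columns of $H$.
Thus $H$ has source columns $j_0<j_1<j_2$ such that $j_0$ is vacant and $j_1,j_2$ are full.
By Lemma~\ref{lem:wire}(a), the segments $[j_0,j_1]$ of the base wires of $H$ hold at least $2nq$ tokens.

Assume that some source column of $H'$ is vacant.
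It is connected to column $j_2$ of $H$ by $q$ disjoint paths, which follow the upper rails of the base wires of $u_n$, the links, and the corresponding rails in $H'$.
These paths avoid the segments just counted, and each holds a token.
That makes $2nq+q$ tokens, contrary to~\eqref{eq:budget}.

So $X$ meets every source column of $H'$, contains a source column of $H$, and is disjoint from another source column of $H$.
By symmetry, some node has a vertex set $X'$ with the same properties and the halves exchanged.
The sets $X$ and $X'$ intersect, since $X'$ meets a source column of $H$ that is contained in $X$.
But $X'\not\subseteq X$, since $X'$ also meets a source column of $H$ that is disjoint from $X$.
Likewise $X\not\subseteq X'$.
This is impossible, because vertex sets of nodes are disjoint or nested.
\end{proof}

From now on, all strips, wires and columns are those of the half given by Lemma~\ref{lem:start}, and $f,e$ are the positions given there.
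Number the union nodes on the path from the node of that lemma to the root by $0,1,2,\dots$, and call these numbers \emph{times}.
Let $X_t$ be the vertex set of the node at time $t$.
These sets increase, and the last one is $V(G)$.
At time $t\ge1$ we name the parts so that $A=X_{t-1}$ and $B=X_t\setminus X_{t-1}$.

The \emph{front} $\varphi_u(t)$ is the largest position of a column of strip $u$ that is full at time $t$.
It is at least $f$, never decreases, and eventually equals $5L$.
Let $\tau$ be the first time at which some front lies in $Z_4$.

\begin{lemma}\label{lem:front}
For every time $t\le\tau$ and every strip $u$, the following hold.
\begin{enumerate}
 \item[\textup{(i)}] If $t=0$, then $\varphi_u(t)<e$. If $t\ge1$, then $\varphi_u(t)<\varphi_u(t-1)+M$.
 \item[\textup{(ii)}] None of the columns $f,\dots,\varphi_u(t)$ of strip $u$ is vacant at time $t$.
 \item[\textup{(iii)}] The columns $\varphi_u(t)+1,\dots,\varphi_u(t)+M$ of strip $u$ exist, and one of them is vacant at time $t$.
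\end{enumerate}
\end{lemma}

\begin{proof}
We first find a vacant column $j_u>f$ in every strip $u$.
For $t=0$, take $j_u:=e$.

Let $t\ge1$.
Since $\varphi_u(t-1)\le4L$, there are $M$ columns directly after position $\varphi_u(t-1)$.
Let $j_u$ be one of them that has no token at time $t$.
It is not contained in $A=X_{t-1}$, so it lies in $B$ or in $C$.
Column $f$ lies in $A$.
By Lemma~\ref{lem:wire}(a), every base wire of every strip therefore holds at least two tokens.
If column $j_u$ lay in $B$ for some $u$, then Lemma~\ref{lem:wire}(b) would put three tokens on every base wire of $u$, contrary to~\eqref{eq:budget}.
Hence all columns $j_u$ are vacant.

In both cases, every base wire has a full cell and a vacant cell, and holds at least two tokens.
If a strip had a vacant column between column $f$ and a later full column, then Lemma~\ref{lem:wire}(c) would put three tokens on each of its base wires, again contrary to~\eqref{eq:budget}.
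This proves (ii).
It also shows $\varphi_u(t)<j_u$, which proves (i).

By (i), we have $\varphi_u(t)<4L+M=5L-M$, so the columns in (iii) exist.
One of them has no token.
It is not full, so it is vacant.
\end{proof}

At a time $t\le\tau$, the \emph{window} of strip $u$ is the interval of positions from $\varphi_u(t)$ to the first vacant column after it, both included.
By Lemma~\ref{lem:front}(iii), a window has at most $M+1\le L$ positions.
So it lies within one zone or two consecutive zones.
We call a strip
\begin{itemize}
 \item \emph{waiting} if its window meets $Z_0$, that is, if its front lies in $Z_0$;
 \item \emph{busy} if its window lies in $Z_1\cup Z_2\cup Z_3$;
 \item \emph{done} if its window meets $Z_4$.
\end{itemize}
Exactly one of these applies.
The window of a waiting strip lies to the left of $Z_2$, and the window of a done strip lies to the right of $Z_2$.

\begin{lemma}\label{lem:count}
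Let $t\le\tau$, and let $S\subseteq V(T)$ be the set of strips that are done at time $t$.
Suppose that the window of strip $u$ is contained in $Z_1$ or contained in $Z_4$.
Then no strip other than $u$ is busy.
Moreover, $\cut(S)\le K$ in the first case, and $\cut(S)=0$ in the second.
\end{lemma}

\begin{proof}
Let $h$ be the number of wires of $u$, other than base wires, that cover its window.
So $h=2W$ in the first case and $h=2W+K$ in the second.
By Lemma~\ref{lem:wire}(a), every wire that covers the window of its strip holds at least two tokens in the corresponding segment.
The $nq$ base wires and the $h$ further wires of $u$ account for $2nq+2h\ge2nq+4W$ tokens.
If another strip were busy, its $W$ lock wires would add $2W$ tokens, contrary to~\eqref{eq:budget}.

Thus the windows of the strips in $S$ lie to the right of $Z_2$, and all other windows lie to the left of $Z_2$.
Consider a strand between strips $v\in S$ and $w\notin S$.
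Its column in $v$ is not vacant, by Lemma~\ref{lem:front}(ii).
Its column in $w$ lies beyond the front of $w$, so it is not full.
The strand and its two columns therefore form a connected subgraph that meets both $A\cup B$ and $C$.
This subgraph holds a token.

There are $2\cut(S)$ such subgraphs.
They are pairwise disjoint, and they avoid the segments counted above because no window meets $Z_2$.
By~\eqref{eq:budget},
\[
 2nq+2h+2\cut(S)<2(nq+2W+K+\lambda).
\]
Hence $\cut(S)<K+\lambda$ in the first case, and $\cut(S)<\lambda$ in the second.
Both $\cut(S)$ and $K$ are multiples of $\lambda$, and the lemma follows.
\end{proof}

We can now read off an order of $V(T)$.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
At time $\tau$, the window of some strip is contained in $Z_4$.
So the set $S$ of done strips is nonempty, and $\cut(S)=0$ by Lemma~\ref{lem:count}.
Since $T$ is connected and its weights are positive, every strip is done at time $\tau$.

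For each strip $u$, let $t_u$ be the first time with $\varphi_u(t_u)>L$.
We have just seen that $t_u\le\tau$.
Lemma~\ref{lem:front}(i) gives $t_u\ge1$ and $L<\varphi_u(t_u)<L+M$.
By Lemma~\ref{lem:front}(iii), the window of $u$ at time $t_u$ ends before position $L+2M=2L$.
It is therefore contained in $Z_1$, and Lemma~\ref{lem:count} shows that $u$ is the only busy strip at time $t_u$.
In particular, the times $t_u$ are pairwise distinct.

Order $V(T)$ by increasing $t_u$.
At time $t_u$, a strip $v\ne u$ is waiting if and only if $t_v>t_u$, and otherwise it is done.
So the done strips are exactly the predecessors of $u$.
By Lemma~\ref{lem:count}, they form a set $S$ with $\cut(S)\le K$.
Every proper prefix of the order arises in this way, and thus $\ctw(T,c)\le K$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Clique-width is \NP-complete on planar bipartite graphs of maximum degree 4 and large girth, and it is \NP-hard to approximate there within an additive error of $N^{1/2-\varepsilon}$.
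The same holds for linear clique-width.
The planar separator theorem~\cite{LT79} implies that planar graphs have pathwidth $\mathcal{O}(\sqrt N)$.
By~\eqref{eq:pw}, an additive error of $\mathcal{O}(\sqrt N)$ is therefore trivial to achieve, and the exponent cannot be improved.

We do not know whether the degree bound is optimal.
Lemma~\ref{lem:wire} relies on hubs with two edges to each side, and graphs of maximum degree 2 are easy.

\begin{question}
Is clique-width \NP-hard on planar graphs of maximum degree 3?
\end{question}

The gap in our reduction is a vanishing fraction of the clique-width, while a constant-factor approximation is known.

\begin{question}
Does clique-width admit a polynomial-time approximation scheme on planar graphs?
\end{question}

Finally, property (T2) reflects that a join needs two different labels.
In the closely related NLC-width~\cite{Wan94}, edges are inserted during the union itself and may connect vertices with equal labels, so our lower bound does not carry over.

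\begin{question}
Can the NLC-width of a planar graph be computed in polynomial time?
\end{question}

\end{document}
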